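\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}

\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\cc{{\mathfrak c}}
\def\rec{{\mathcal R}}
\def\fam{{\mathcal A}}
\def\plane{2^\om\times 2^\om}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\begin{center}
{\large Borel Universal Functions by Diagonalization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \tableofcontents}

\begin{center} Abstract\footnote{December 2026.} \end{center}

Call $F(x,y)$ universal if each function of two real variables can be
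written as $$F(g(x),g(y))$$ for a suitable $g$.
Larson, Miller, Stepr\={a}ns and Weiss proved, assuming $2^{<\cc}=\cc$,
that a Borel universal function exists exactly when the abstract
rectangles generate the power set of the plane as a $\sigma$-algebra,
and that this equivalence holds level by level.
We prove their theorem by one diagonalization against the continuum many
Borel functions. The proof does not need the assumption $2^{<\cc}=\cc$,
and it works in every finite dimension.

\section{Introduction}

\begin{define}
Let $F,G:\plane\to 2^\om$. We say that $F$ represents $G$ iff some
$g:2^\om\to 2^\om$ satisfies
$$G(x,y)=F(g(x),g(y))\quad\mbox{for all } x,y\in 2^\om.$$
A function which represents every such $G$ is called universal.
\end{define}

The problem of finding a universal function which is Borel goes back to
Sierpi\'nski,\footnote{Problem 132 in the Scottish Book \cite{scottish}.}
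who obtained one from the continuum hypothesis \cite{sier}.
Larson, Miller, Stepr\={a}ns and Weiss \cite[Theorem 2.4]{lmsw} showed
that if $2^{<\cc}=\cc$, then this problem is equivalent to the problem of
generating all plane sets from rectangles with arbitrary
sides.\footnote{Numbering and comparisons refer to the arXiv text of
\cite{lmsw}. There is an expanded journal version, and Miller's notes
\cite{notes} also treat Borel universal functions under $2^{<\cc}=\cc$.
We have seen only the opening pages of these two later texts.}

The harder direction is to get from rectangles to a universal function.
In \cite{lmsw} the cardinal hypothesis is used to produce a set of $\cc$
reals in which all subsets of smaller cardinality are relatively Borel,
of bounded rank. The square $\cc\times\cc$ is then cut into two triangles
with small sections. On each triangle a given function is coded, section
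by section, with a universal $\Sig\al$ set, and the two codings are
merged.

The proof below uses no special set of reals, no triangles and no
universal set. Suppose that every Borel function fails to represent some
function. There are only $\cc$ Borel functions, so one counterexample for
each can be fitted into a single function $G$. But the hypothesis on
rectangles implies that any single $G$ is represented by some Borel
function, and this Borel function then represents its own counterexample.

Both ingredients are old. To represent a single $G$ we use Marczewski's
characteristic function of a sequence of sets \cite{marc}, as in the
Doob--Dynkin factorization lemma. The same device is one step in the
proof in \cite{lmsw}. Combining counterexamples is familiar from
universal graphs: if $\mu$ graphs on an infinite cardinal $\mu$ are
jointly universal, then there is a universal graph on $\mu$; see the
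introduction of Cummings, D\v{z}amonja and Morgan \cite{cdm}. Our
contribution is the observation that these two ideas alone prove the
theorem, and do so in ZFC. The argument for the easy direction is that
of \cite{lmsw}.

In section \ref{borel} we give the proof. In section \ref{special} we
show that the universal function can still be written down explicitly,
and in section \ref{higher} we pass to more than two variables. The
proof in section \ref{borel} does not depend on the later sections.

\section{Borel Universal Functions}\label{borel}

\begin{define}
The abstract rectangles are the members of
$$\rec=\{A\times B : A,B\subseteq 2^\om\}.$$
For $g:2^\om\to 2^\om$ put $\bar g(x,y)=(g(x),g(y))$ and
$$\rec_g=\{g^{-1}(C)\times g^{-1}(D) : C,D\subseteq 2^\om
\mbox{ clopen}\}\subseteq\rec .$$
\end{define}

\begin{define}\label{hier}
Let $\fam$ be a family of subsets of $\plane$. Both $\Sig0(\fam)$ and
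$\Pii0(\fam)$ denote the algebra of sets generated by $\fam$. For
$0<\al\leq\om_1$:
\begin{itemize}
\item $\Sig\al(\fam)$ consists of the sets $\bigcup_{m<\om}E_m$ with
$E_m\in\bigcup_{\be<\al}\Pii\be(\fam)$;
\item $\Pii\al(\fam)$ consists of the sets $\bigcap_{m<\om}E_m$ with
$E_m\in\bigcup_{\be<\al}\Sig\be(\fam)$.
\end{itemize}
\end{define}

Thus $\Sig{\om_1}(\fam)$ is the $\sigma$-algebra generated by $\fam$.
When $\fam$ is the family of clopen rectangles we get the usual Borel
classes $\Sig\al$ and $\Pii\al$, and $\Sig{\om_1}$ is the class of all
Borel sets.

\begin{define}\label{level}
For $F:\plane\to 2^\om$ and $n<\om$ let
$$S_n(F)=\{(x,y) : F(x,y)(n)=1\}.$$
We say that $F$ has level $\al$ iff all the sets $S_n(F)$ are $\Sig\al$.
\end{define}

Level $\om_1$ just means Borel. Every sequence of subsets of the plane is
$(S_n(F):n<\om)$ for exactly one $F$. As there are $\cc$ Borel sets,
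there are at most $\cc^{\aleph_0}=\cc$ functions of any level.

\begin{lemma}\label{routine}
Let $\al\leq\om_1$.
\begin{enumerate}
\item[(a)] Each set in $\Sig\al(\rec)$ is in $\Sig\al(\fam)$ for some
countable $\fam\subseteq\rec$.
\item[(b)] $\Sig\al(\rec_g)=\{\bar g^{-1}(B) : B\in\Sig\al\}$ for each
$g:2^\om\to2^\om$.
\end{enumerate}
\end{lemma}
\proof
Use induction on $\al$, treating $\mathbf\Sigma$ and $\mathbf\Pi$
together. For (a), a set at stage $0$ involves finitely many rectangles,
and a countable union of countable families is countable. For (b), the
members of $\rec_g$ are exactly the $\bar g$-preimages of the clopen
rectangles, and $\bar g^{-1}$ commutes with complements, unions and
intersections.
\qed

\begin{theorem}\label{main}
For every $\al\leq\om_1$ the following are equivalent:
\begin{enumerate}
\item Some $F:\plane\to 2^\om$ of level $\al$ is universal.
\item ${\mathcal P}(\plane)=\Sig\al(\rec)$.
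\end{enumerate}
In particular, taking $\al=\om_1$, a Borel universal function exists iff
the $\sigma$-algebra generated by $\rec$ contains all subsets of
$\plane$.
\end{theorem}

\proof
$(1)\to(2)$.

\noindent
Given $A\subseteq\plane$, pick $G$ with $S_0(G)=A$, and then $g$ with
$G=F\circ\bar g$. By Lemma \ref{routine}(b),
$$A=\bar g^{-1}(S_0(F))\in\Sig\al(\rec_g)\subseteq\Sig\al(\rec).$$

\medskip\noindent
$(2)\to(1)$.

\noindent
List the functions of level $\al$ as $(F_z : z\in 2^\om)$. Suppose that
none is universal, and for each $z$ choose a function $G_z$ which $F_z$
does not represent. Fix a bijection $(z,x)\mapsto\pair zx$ from $\plane$
onto $2^\om$, and define
$$G(\pair zx,\pair wy)=G_z(x,y).$$

By (2) and Lemma \ref{routine}(a), there is a countable
$\fam\subseteq\rec$ such that $S_n(G)\in\Sig\al(\fam)$ for all $n$.
Let $(A_i:i<\om)$ be a sequence of subsets of $2^\om$ which includes both
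sides of each rectangle in $\fam$, and define $g:2^\om\to2^\om$ by
$$g(x)(i)=1\ \mbox{ iff }\ x\in A_i.$$
Each $A_i$ is the $g$-preimage of a clopen set, so
$\fam\subseteq\rec_g$. Lemma \ref{routine}(b) now gives $\Sig\al$ sets
$B_n$ with $S_n(G)=\bar g^{-1}(B_n)$.

Let $F$ be the function with $S_n(F)=B_n$ for all $n$. Then
$G=F\circ\bar g$. Since $F$ has level $\al$, it is $F_z$ for some $z$.
For this $z$ and all $x,y$,
$$G_z(x,y)=G(\pair zx,\pair zy)=F_z\bigl(g(\pair zx),g(\pair zy)\bigr).$$
So $F_z$ represents $G_z$ by means of $x\mapsto g(\pair zx)$, a
contradiction.
\qed

The proof for $\al=\om_1$ never required a countable bound on the ranks
of plane sets. That there is such a bound is a theorem of Bing, Bledsoe
and Mauldin \cite[Theorem 9]{bbm}, and for the continuum it now follows
at once.

\begin{cor}[Bing, Bledsoe, Mauldin]\label{bound}
If ${\mathcal P}(\plane)=\Sig{\om_1}(\rec)$, then
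${\mathcal P}(\plane)=\Sig\al(\rec)$ for some $\al<\om_1$.
\end{cor}
\proof
Theorem \ref{main} gives a Borel universal $F$. The countably many Borel
sets $S_n(F)$ lie in one class $\Sig\al$ with $\al<\om_1$. Apply
$(1)\to(2)$ to this $\al$.
\qed

Question 5.6 of \cite{lmsw} asks, in part, whether a Borel universal
function can exist when $2^{<\cc}>\cc$. By Theorem \ref{main} this is the
same as asking whether ${\mathcal P}(\plane)=\Sig{\om_1}(\rec)$ is
consistent with $2^{<\cc}>\cc$. We do not settle that question here.

\section{Explicit Universal Functions}\label{special}

The diagonal argument does not say which $F_z$ is universal, whereas
\cite{lmsw} defines its function from a universal set. Such a definition
can be recovered afterwards.

Let $1\leq\al<\om_1$. There is a $\Sig\al$ set $U\subseteq(2^\om)^3$ such
that each $\Sig\al$ subset of $\plane$ is a section
$U_t=\{(u,v):(t,u,v)\in U\}$; see Kechris \cite[22.3]{kechris}. Take the
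pairing function to be a homeomorphism, and fix a homeomorphism
$z\mapsto(z_n:n<\om)$ of $2^\om$ onto $(2^\om)^\om$. Define a function
$F^*$ of level $\al$ by
$$F^*(\pair zu,\pair wv)(n)=1\ \mbox{ iff }\ (z_n,u,v)\in U.$$

\begin{prop}
If ${\mathcal P}(\plane)=\Sig\al(\rec)$, then $F^*$ is universal.
\end{prop}
\proof
By Theorem \ref{main} there is a universal $F$ of level $\al$. Choose $z$
with $U_{z_n}=S_n(F)$ for all $n$, so that
$F(u,v)=F^*(\pair zu,\pair zv)$. If $F$ represents $G$ by means of $g$,
then $F^*$ represents $G$ by means of $x\mapsto\pair{z}{g(x)}$.
\qed

\section{Higher Dimensional Universal Functions}\label{higher}

\begin{define}
Let $2\leq k<\om$. As in \cite{lmsw}, call $F:(2^\om)^k\to2^\om$
universal iff each $G:(2^\om)^k\to 2^\om$ has the form
$F(g(x_1),\ldots,g(x_k))$ for some $g:2^\om\to2^\om$. Let $\rec^k$ be the
family of all boxes $A_1\times\cdots\times A_k$ with
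$A_1,\ldots,A_k\subseteq2^\om$.
\end{define}

Definitions \ref{hier} and \ref{level} apply equally to $(2^\om)^k$.

\begin{prop}
For $\al\leq\om_1$, there is a universal $F:(2^\om)^k\to2^\om$ of level
$\al$ iff ${\mathcal P}((2^\om)^k)=\Sig\al(\rec^k)$.
\end{prop}
\proof
In Lemma \ref{routine} and Theorem \ref{main} replace rectangles by
boxes, let $\bar g$ apply $g$ to all $k$ coordinates, and combine the
counterexamples by
$$G(\pair{z_1}{x_1},\ldots,\pair{z_k}{x_k})=G_{z_1}(x_1,\ldots,x_k).$$
Nothing else in the proofs changes.
\qed

\end{document}
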